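\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf Instability of the higher and degenerate branches of standing waves
in the nonlinear Schr\"odinger equation on the tadpole graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing nonlinear Schr\"odinger (NLS) equation with the power nonlinearity $|\Psi|^{2p}\Psi$
on the tadpole graph. Noja, Pelinovsky and Shaikhova proved that its higher branches of standing waves
are spectrally unstable at small negative frequencies. They conjectured that the $n$-th degenerate branch,
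which vanishes outside the ring, is also unstable there, with at least $n$ quartets of complex eigenvalues.

We remove the smallness assumption from their theorem. For every power and every negative frequency,
each real standing wave with a nonzero tail, apart from the ground state, is spectrally and orbitally unstable.

We also settle the conjecture. The degenerate branches are spectrally and orbitally unstable at small
negative frequencies for all $p>0$ and all $n$, with no genericity assumption. For $p\le4$ the even
perturbations produce exactly $n$ quartets. For large $p$ the assertion about quartets is false.
\end{abstract}

\section{Introduction}

A ring joined to a half-line is the simplest network on which a trapped nonlinear wave interacts
with radiation. On this {\em tadpole graph} the ring is the interval $[-L,L]$ with identified ends,
and the tail is $[L,\infty)$. The Laplacian $\Delta$ acts as the second derivative on pairs
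$(u,v)\in H^2(-L,L)\times H^2(L,\infty)$ that obey the Kirchhoff conditions
\begin{equation}\label{kirchhoff}
u(L)=u(-L)=v(L),\qquad u'(L)-u'(-L)=v'(L).
\end{equation}
Its form domain, denoted by $H^1$, is the energy space of the NLS equation
\begin{equation}\label{nls}
i\partial_t\Psi=\Delta\Psi+(p+1)|\Psi|^{2p}\Psi,\qquad p>0.
\end{equation}
A standing wave is a solution $e^{i\omega t}\Phi$, where $\omega$ and $\Phi=(u,v)$ are real and
\begin{equation}\label{stat}
-\Delta\Phi-(p+1)|\Phi|^{2p}\Phi=\omega\Phi .
\end{equation}
Linearization with $\Psi=e^{i\omega t}(\Phi+U+iW)$ leads to the eigenvalue problem
\begin{equation}\label{spec}
L_+U=-\lambda W,\qquad L_-W=\lambda U,
\end{equation}
where
\[
q:=(p+1)|\Phi|^{2p},\qquad L_-:=-\Delta-\omega-q,\qquad L_+:=L_--2pq .
\]
The wave is {\em spectrally unstable} if \eqref{spec} has an eigenvalue with $\Re\lambda>0$.
It is {\em orbitally unstable} if the circle $\{e^{i\theta}\Phi\}$ is not Lyapunov stable in $H^1$.
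Eigenvalues off both axes come in {\em quartets} $\pm\lambda,\pm\bar\lambda$.

Cacciapuoti, Finco and Noja \cite{CFN} classified the standing waves for $p=1$. For general $p$,
Noja, Pelinovsky and Shaikhova \cite{NPS} analyzed three families: the positive {\em primary branch},
the {\em degenerate branches} $(u_{n,\omega},0)$ with $2n$ lobes in the ring, and the {\em higher branches},
which bifurcate from the degenerate ones at $\omega=0$ and carry half a soliton on the tail.
For $\omega=-\epsilon^2$ with small $\epsilon$, they showed that the primary branch is stable if $p<2$ and
that the higher branches are spectrally unstable \cite[Theorems 3 and 4]{NPS}.
Their eigenvalue count gives no conclusion for the degenerate branches. They conjectured that these are
spectrally unstable for small $\epsilon$, with at least $n$ quartets \cite[Conjecture 6.1]{NPS}.
The evidence was a heuristic argument for $p\le2$ and computations for $p=1$, $n=1,2$.

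Later work has concentrated on positive waves; see the survey \cite{KNP}. The primary branch was followed
to all frequencies in \cite{NP} for $p=2$ and in \cite{KMPX} for $p=1$. Agostinho, Correia and Tavares proved
its uniqueness for all $p$ \cite{ACT1} and found changes of stability for $p$ near $2$ \cite{ACT2}.
Angulo Pava \cite{A} studied Morse indices and stability of positive two-lobe states. For the higher and
degenerate branches at negative frequencies, we know of no stability result beyond \cite{NPS}.

We obtain two results. Theorem \ref{thm-higher} shows that the higher branches are spectrally and orbitally
unstable for {\em all} $\omega<0$ and $p>0$, and computes their Morse indices. The instability extends to every
standing wave with a nonzero tail that is not on the primary branch.

Theorem \ref{thm-deg}, the main result, settles the conjecture. The degenerate branches are unstable for small
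$\epsilon$, for every $p$ and $n$. The predicted $n$ quartets exist whenever $p\le4$. For large $p$ the first
degenerate branch has no quartet at all, so some restriction on $p$ is necessary.

The obstacle in the conjecture is that the negative directions of the energy might be taken up by
eigenvalues embedded in the continuous spectrum. Such eigenvalues disappear under generic perturbations,
or under a Fermi golden rule hypothesis \cite{CPV,Gr2,TY}, and this is the heuristic of \cite{NPS}.
Here the equation is fixed and the wave is not small at $\omega=0$. We show that an embedded eigenvalue
which persists as $\omega\to0$ continues analytically, possibly as a complex resonance, to the point where the
branch has zero amplitude. There it must solve an explicit equation, which we analyze by an arithmetic argument.
For $p\le4$, a sign property of the Dirichlet-to-Neumann matrix of the ring confines the continuation to a
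region where that equation has no solution. The same property excludes real eigenvalues.

Section 2 lists the standing waves and the criteria of instability. Section 3 treats the waves with a nonzero tail.
Section 4 states the result for the degenerate branches. Real and embedded eigenvalues are studied in
Sections 5 and 6, and the proof is completed in Section 7.

The following notation is used:
\begin{itemize}
\item $n(A)$ is the number of negative eigenvalues of a self-adjoint operator $A$, with multiplicity;
\item $Q_\pm$ are the quadratic forms of $L_\pm$;
\item $\phi_0(x)=\operatorname{sech}^{1/p}(px)$ is the soliton with $\omega=-1$.
\end{itemize}

\section{Standing waves and criteria of instability}

On each edge, a solution of \eqref{stat} has the first integral
\begin{equation}\label{energy}
E=(u')^2+\omega u^2+|u|^{2p+2}.
\end{equation}
For $n\in\mathbb N$ and $\omega<\pi^2n^2/L^2$, there is a unique odd solution $u_{n,\omega}$ of the differential
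equation with minimal period $2L/n$ and $u_{n,\omega}'(0)>0$ \cite[Section 2]{NPS}. It has $E>0$,
and $(u_{n,\omega},0)$ is the $n$-th degenerate branch. The arcs between consecutive zeros are called lobes.
For any solution $u$ on an edge, differentiation gives the identities, also used in \cite{NPS},
\begin{equation}\label{zero}
L_+u'=0,\qquad L_-u=0,\qquad L_-\psi=0,\qquad \psi:=u'+pu\int_0^x|u|^{2p}.
\end{equation}

A nonzero tail has $E=0$, which requires $\omega<0$. After rescaling $x$, $L$ and $\Phi$, and changing the
sign of $\Phi$ if necessary, we then have
\begin{equation}\label{tail}
\omega=-1,\qquad v(x)=\phi_0(x-L+a),\qquad a\in\mathbb R.
\end{equation}
For $p=1$ the next statement is contained in \cite{CFN}.

\begin{proposition}\label{prop-class}
Let $\Phi$ be a standing wave satisfying \eqref{tail}. If $a=0$, then $u$ is a translate of some $u_{n,-1}$ with
$u(L)=1$ and $u'(L)\neq0$. Such waves exist for all $n$ and $L$. If $a\ne0$, then $u$ is even, $0<u<1$,
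and $E<0$ in the ring.
\end{proposition}

\begin{proof}
By \eqref{kirchhoff} and \eqref{energy}, $u'(L)=\pm u'(-L)$. If $a=0$, then $u$ is $2L$-periodic, $u(L)=1$,
and $E=u'(L)^2$. The level $E=0$ carries no nonzero periodic solution, so $E>0$ and $u$ is a translate of some
$u_{n,-1}$. Conversely, $E>0$ implies $\max u_{n,-1}>1$, so a suitable translate exists.

If $a\ne0$, then $u'(L)=-u'(-L)=\phi_0'(a)/2$. Hence $u$ is even and $E=-\frac34\phi_0'(a)^2<0$.
It follows that $u^2-|u|^{2p+2}>0$ everywhere.
\end{proof}

The waves with $a=0$ form the $n$-th higher branch. For each $\omega<0$ there is exactly one positive wave
that decreases on $(0,\infty)$, and it is the action ground state \cite{ACT1}. These waves form the primary branch.

Let $\omega<0$, so that the essential spectrum $[-\omega,\infty)$ of $L_\pm$ is positive. We use two theorems of
Lin and Zeng \cite{LZ}. They apply to linear Hamiltonian systems whose energy, here $Q_+(U)+Q_-(W)$ on
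$H^1\times H^1$, is uniformly positive on a subspace of finite codimension.

The first is the exponential trichotomy. There are finitely many eigenvalues off the imaginary axis, each of finite
multiplicity, and the flow grows at most polynomially on an invariant complement of their generalized eigenspaces.

The second is the index formula. If $L_\pm$ are invertible, then
\begin{equation}\label{index}
k_r+2k_c+2k_i=n(L_+)+n(L_-).
\end{equation}
Here $k_r$ and $k_c$ count, with algebraic multiplicity, the eigenvalues in $(0,\infty)$ and in the open first
quadrant. The number $k_i$ counts the nonpositive directions of the energy on the generalized eigenspaces of
the eigenvalues in $i(0,\infty)$, embedded or not.

The next two lemmas are versions of known criteria, from \cite{Gr1,J} and \cite{GSS} respectively.
We include proofs that cover the graph and all $p>0$.

\begin{lemma}\label{lem-real}
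Let $\omega<0$, $\ker L_-=\operatorname{span}\{\Phi\}$ and $n(L_+)\ge n(L_-)+2$.
Then \eqref{spec} has a positive eigenvalue.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\Phi^\perp$. On this space put
\[
A(z)=\Pi L_+\Pi+zL_-^{-1}=L_-+zL_-^{-1}-2p\,\Pi q\Pi,\qquad z\ge0 .
\]
Its essential spectrum lies in $[-\omega,\infty)$, and $n(A(0))\ge n(L_-)+1$.
On the positive spectral subspace of $L_-$ we have $L_-+zL_-^{-1}\ge2\sqrt z$, so $n(A(z))\le n(L_-)$ for large $z$.
By continuity of the min-max values, $A(\lambda^2)U=0$ for some $\lambda>0$ and $U\ne0$.
Thus $L_+U+\lambda^2L_-^{-1}U=c\Phi$, and $W=\lambda L_-^{-1}U-c\Phi/\lambda$ gives a solution of \eqref{spec}.
\end{proof}

\begin{lemma}\label{lem-orbital}
A spectrally unstable standing wave with $\omega<0$ is orbitally unstable.
\end{lemma}

\begin{proof}
Choose an eigenvalue $\lambda$ with the largest real part $\lambda_0>0$, and an eigenvector $y$, real if $\lambda$
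is real. By the trichotomy, the linearized flow satisfies $\|S(t)\|\le C_\gamma e^{\gamma t}$ on $H^1$ for
$t\ge0$ and every $\gamma>\lambda_0$. The flow is symplectic and is reversed by $W\mapsto-W$.
Hence the same bound holds on the dual of $H^1$, and on $L^2$ by interpolation.

Suppose that the wave is orbitally stable. Write $\Psi=e^{i\omega t}(\Phi+w)$, identify $w$ with $(U,W)$, and take
$w(0)=\eta\Re y$ with small $\eta>0$. Then $w$ stays bounded in $H^1$. With $\theta=\min\{p,\frac12\}$, the
$L^2$ norm of the nonlinear remainder is at most $C\|w\|_\infty^{2\theta}\|w\|_2\le C\|w\|_2^{1+\theta}$.
Take $\gamma<(1+\theta)\lambda_0$. Duhamel's formula and a continuity argument give
\[
\|w(t)-\eta\Re(e^{\lambda t}y)\|_2\le C(\eta e^{\lambda_0t})^{1+\theta}
\]
as long as $\eta e^{\lambda_0t}$ is below a constant independent of $\eta$.
The linear term has norm comparable to $\eta e^{\lambda_0t}$. It lies in
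$\operatorname{span}\{\Re y,\Im y\}$, which does not contain the tangent vector $(0,\Phi)$ of the orbit.
When $\eta e^{\lambda_0t}$ reaches a small fixed value, the distance to the orbit is therefore bounded below
independently of $\eta$. This is a contradiction.
\end{proof}

\section{Instability of the higher branches}

In this section the tail is nonzero and the frequency is arbitrary.

\begin{theorem}\label{thm-higher}
Let $p>0$, $L>0$ and $\omega<0$. Let $\Phi$ be a standing wave with $v\not\equiv0$ such that neither $\Phi$ nor
$-\Phi$ is on the primary branch. Then \eqref{spec} has a positive eigenvalue and $\Phi$ is orbitally unstable.
On the $n$-th higher branch,
\begin{equation}\label{morse}
n(L_+)=2n+1,\quad \ker L_+=\{0\},\qquad n(L_-)=2n-1,\quad \ker L_-=\operatorname{span}\{\Phi\}.
\end{equation}
\end{theorem}

We assume \eqref{tail} and treat the two cases of Proposition \ref{prop-class} separately.

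\begin{lemma}\label{lem-morse}
If $a=0$, then \eqref{morse} holds.
\end{lemma}

\begin{proof}
Let $M_\pm$ be the operators $L_\pm$ on the ring alone, with periodic conditions. Their potentials have period
$T=L/n$. Let $\nu_1^\pm\le\nu_2^\pm$ be their two lowest $T$-antiperiodic eigenvalues.
The functions $u'$ and $u$ are $T$-antiperiodic with one zero per period. By \eqref{zero} and the oscillation theorem
for Hill's equation \cite{E}, $0\in\{\nu_1^\pm,\nu_2^\pm\}$ for both signs. Since $\nu_j^+<\nu_j^-$, we obtain
\[
\nu_1^+<0=\nu_2^+,\qquad \nu_1^-=0<\nu_2^- .
\]
The $2nT$-periodic spectrum has $2n$ eigenvalues in the first band. The largest is $\nu_1^\pm$, and the next
eigenvalue is $\nu_2^\pm$. Hence $n(M_+)=2n$ and $n(M_-)=2n-1$, with kernels spanned by $u'$ and $u$.

On the tail alone with the Neumann condition, $L_\pm$ are the even parts of the operators of the soliton on the line.
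So $L_+$ has one negative eigenvalue and no kernel, while $L_-\ge0$ has kernel spanned by $v$.

Now drop the condition that the ring and the tail take the same value at the junction. On this larger space
$\widetilde H$, the forms $Q_+$ and $Q_-$ have $2n+1$ and $2n-1$ negative directions, and kernels of dimensions $1$
and $2$. The space $H^1$ has codimension one in $\widetilde H$. The kernel vectors $(u',0)$ of $Q_+$ and $(u,0)$
of $Q_-$ are not in $H^1$, because $u'(L)\ne0$ and $u(L)\neq0$. In each case $\widetilde H$ is the direct sum of
$H^1$ and a line in the kernel. Restriction to $H^1$ thus keeps the number of negative directions and lowers the
dimension of the kernel by one.
\end{proof}

\begin{lemma}\label{lem-positive}
If $a\ne0$ and $\Phi$ is not on the primary branch, then $n(L_+)\ge2$.
\end{lemma}

\begin{proof}
Let $a>0$. Then $u'(L)<0$ and $\Phi$ is not decreasing, so $u'(x_0)=0$ for some $x_0\in(0,L)$.
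The function equal to $u'$ on $[-x_0,x_0]$ and to zero elsewhere is odd, has $Q_+=0$, and is not in the kernel.
Therefore $L_+$ has a negative eigenvalue on odd functions. It has another on even functions, since $Q_+(\Phi)<0$.

Let $a<0$. Put $g(s)=s\sqrt{1-s^{2p}}$. In terms of $y=s^{2p}$ we have $g'=(1-(p+1)y)(1-y)^{-1/2}$,
and differentiation shows that $g''<0$ on $(0,1)$. On each edge, $(\Phi')^2=g^2+E$ and $\Phi''=gg'$,
and the potential of $L_+$ is $(g')^2+gg''$, all evaluated at $\Phi$. Hence
\[
L_+\,g(\Phi)=-E\,g''(\Phi)\qquad\text{wherever }\Phi<1.
\]
The function $g(\Phi)$ satisfies \eqref{kirchhoff}, equals $|v'|$ on the tail, and vanishes at $x=L+|a|$.
Cut it at this point into $g_1+g_2$, with $g_2$ supported in $[L+|a|,\infty)$. Then
\[
Q_+(g_1)=-E\int_{-L}^Lg(u)g''(u)\,dx<0,\qquad Q_+(g_2)=Q_+(g_1,g_2)=0 .
\]
If $n(L_+)=1$, then $Q_+\ge0$ on the $Q_+$-orthogonal complement of $g_1$, which forces $g_2\in\ker L_+$.
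This is impossible, because $g_2$ vanishes on part of the tail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-higher}]
If $a\ne0$, then $\Phi>0$ is the ground state of $L_-$, so $n(L_-)=0$ and $\Phi$ spans the kernel.
By Lemmas \ref{lem-morse} and \ref{lem-positive}, Lemma \ref{lem-real} applies in all cases.
Lemma \ref{lem-orbital} completes the proof.
\end{proof}

\section{Instability of the degenerate branches}

From now on $\Phi=(u,0)$ with $u=u_{n,\omega}$. Reflection of the ring splits \eqref{spec} into two parts.
The {\em odd problem} is the Dirichlet problem on $(0,L)$. In the {\em even problem}, $y=(U,W)$ is continuous on
$[0,\infty)$ and
\begin{equation}\label{evenbc}
y'(0)=0,\qquad 2y'(L-0)=y'(L+0).
\end{equation}
Eigenvalues are counted with algebraic multiplicity.

\begin{theorem}\label{thm-deg}
For all $p>0$, $L>0$ and $n\in\mathbb N$ there is $\epsilon_0>0$ such that the following hold for
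$\omega=-\epsilon^2$, $0<\epsilon<\epsilon_0$.
\begin{itemize}
\item[\rm(i)] The wave $(u_{n,\omega},0)$ is spectrally and orbitally unstable.
\item[\rm(ii)] If $p\le4$, the even problem has exactly $n$ quartets, and no real or purely imaginary eigenvalue.
\item[\rm(iii)] The even problem has exactly $2n$ eigenvalues with $\Re\lambda>0$, unless $p$ belongs to a set
$\mathcal P_n\subset(4,\infty)$ which depends only on $n$ and has at most $(n-1)/2$ elements.
\item[\rm(iv)] If $n=1$ and $p$ is sufficiently large, then \eqref{spec} has no quartet.
\end{itemize}
\end{theorem}

Up to scaling, the problem depends only on $p$, $n$ and $\omega L^2$. We fix $p$ and $n$ and let $L$ vary.
For $\delta\in[0,2]$, put
\begin{equation}\label{param}
\omega=1-\delta,\qquad u=\delta^{1/(2p)}\sin\vartheta,\qquad
\frac{dx}{d\vartheta}=J:=\big(1+\delta(\rho-1)\big)^{-1/2},\qquad L=\int_0^{n\pi}J\,d\vartheta,
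\end{equation}
where
\[
\rho(\vartheta)=\frac{1-|\sin\vartheta|^{2p+2}}{\cos^2\vartheta}\in[1,p+1].
\]
For $\delta>0$, \eqref{energy} holds with $E=\delta^{1/p}$, and $u=u_{n,\omega}$.
Small negative values of $\omega L^2$ correspond to $\delta=1+\epsilon^2$ with small $\epsilon$.
At $\delta=0$ the amplitude vanishes, $\omega=1$ and $L=n\pi$.

The following count is known for small $\epsilon$ \cite[Proposition 6.4]{NPS}. We give a short proof.

\begin{lemma}\label{lem-even}
For $\omega<0$, the even parts of $L_+$ and $L_-$ are invertible and have $n$ negative eigenvalues each.
\end{lemma}

\begin{proof}
The function $u'$ has $n$ zeros in $(0,L)$, so it is the $(n+1)$-th Neumann eigenfunction of $L_+$ on this interval.
Let $U$ be orthogonal on $(0,L)$ to the first $n$ eigenfunctions. The ring and the tail both contribute
nonnegatively to $Q_+(U)$. Since $u'(L)\ne0$, both contributions vanish only for $U=0$.
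Thus $Q_-\ge Q_+>0$ on a subspace of codimension $n$.

The restrictions of $u$ to its $n$ lobes in $(0,L)$ span a space on which $Q_\pm\le0$.
This space meets the kernel trivially, since an even solution that vanishes on the tail has zero Cauchy data at $L$.
Its sum with the kernel is nonpositive, and so has dimension at most $n$. Both claims follow.
\end{proof}

Put $a=U+iW$, $b=U-iW$ and $\mu=i\lambda$. Then \eqref{spec} becomes
\begin{equation}\label{ab}
\begin{aligned}
-a''-k^2a&=q\,[(p+1)a+pb], &\qquad k^2&=\mu+\omega,\\
-b''+\kappa^2b&=q\,[pa+(p+1)b], &\qquad \kappa^2&=\mu-\omega .
\end{aligned}
\end{equation}
Let $\omega=-\epsilon^2\le0$, and let $\lambda\ge0$ or $\lambda\in i[-\epsilon^2,\epsilon^2]$.
Square integrable solutions on the tail satisfy $y'=-Ky$, where
\begin{equation}\label{K}
K=\frac12\begin{pmatrix}\kappa_*+\kappa& i(\kappa_*-\kappa)\\ -i(\kappa_*-\kappa)&\kappa_*+\kappa\end{pmatrix},
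\qquad \kappa=\sqrt{\epsilon^2+\mu},\quad \kappa_*=\sqrt{\epsilon^2-\mu}.
\end{equation}
Let $\mathcal Y$ be the $2\times2$ matrix solution of \eqref{spec} on $[0,L]$ with $\mathcal Y(0)=I$ and
$\mathcal Y'(0)=0$. Every eigenvalue of the even problem in the above range is a zero of
\[
\mathcal D(\lambda,\epsilon):=\det\big(2\mathcal Y'(L)+K\mathcal Y(L)\big).
\]
For $\lambda>0$, $\mathcal D$ is real and its zeros are eigenvalues. At $\lambda=0$, \eqref{zero} gives
$\mathcal Y=\diag(u',\psi)/u'(0)$. Hence, for every $\delta>0$,
\begin{equation}\label{Y0}
\mathcal Y(L)=(-1)^nI,\qquad \mathcal Y'(L)=(-1)^n\diag(0,B),\qquad B:=p\int_0^L|u|^{2p}>0 .
\end{equation}

\begin{lemma}\label{lem-small}
There is $c>0$ such that $\mathcal D(\lambda,\epsilon)\ne0$ for $0<\epsilon<c$ and
$\lambda\in[0,c]\cup i[-\epsilon^2,\epsilon^2]$. Moreover, $\mathcal D(0,\epsilon)>0$.
\end{lemma}

\begin{proof}
The diagonal entry $\sigma=(\kappa+\kappa_*)/2$ of $K$ is positive and small. The other entries have modulus at
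most $\sigma$, and $|\lambda|\le\epsilon^2+\kappa\kappa_*=2\sigma^2$. By \eqref{Y0},
$\mathcal D=2B\sigma+\mathcal O(\sigma^2)$ uniformly for $\delta$ near $1$.
\end{proof}

\section{Real values of the spectral parameter}

In this section $p\le4$ and $0<\delta\le1$, so that $\omega\ge0$. Consider the convex cone
\[
\mathcal K=\left\{\begin{pmatrix}\alpha_+&\gamma\\-\gamma&\alpha_-\end{pmatrix}:\ 0<\alpha_+<\alpha_-,\
\gamma\in\mathbb R\right\}.
\]
Its elements have positive determinant.

\begin{proposition}\label{prop-dtn}
For every real $\lambda\ne0$ there is $\Lambda\in\mathcal K$ such that all solutions $y=(U,W)$ of the differential
equations \eqref{spec} on $[0,L]$ with $y'(0)=0$ satisfy $y'(L)=\Lambda y(L)$.
\end{proposition}

We first work on half of a positive lobe. Let $r\in[0,h]$, $h=L/(2n)$, be the distance from its center, so that
$u$ decreases from $u_0$ to $u(h)=0$. In the next two lemmas, $Q_\pm$ and scalar products refer to $(0,h)$.

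The function $u'$ is the ground state of $L_+$ with the conditions $U(0)=U'(h)=0$, and its eigenvalue is zero.
By interlacing, and since $Q_+(u)<0$, the operator $L_+$ with $U'(0)=0$ and with either $U'(h)=0$ or $U(h)=0$ is
invertible and has exactly one negative eigenvalue. For such an operator and $f\ne0$, we use the standard
equivalence
\begin{equation}\label{VK}
Q_+\ge0\ \text{ on }f^\perp\text{ within the form domain}\quad\Longleftrightarrow\quad
\langle L_+^{-1}f,f\rangle\le0 .
\end{equation}

\begin{lemma}\label{lem-H}
If $U\in H^1(0,h)$ and $\langle U,u\rangle=0$, then $Q_+(U)\ge0$.
\end{lemma}

\begin{proof}
Vary $\omega$ while keeping $E$ and the center of the lobe fixed. Then $L_+\partial_\omega u=u$.
The derivative of $\partial_\omega u$ vanishes at $0$, and also at $h$, as one sees by differentiating
\eqref{energy}. By \eqref{VK}, it suffices to show that $\int_0^hu^2$ has a nonpositive derivative in $\omega$.

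Along this family, \eqref{param} holds after rescaling, with $\delta=u_0^{2p+2}/E$ and
$|dr|=u_0E^{-1/2}J\,d\vartheta$. Also $du_0/d\omega<0$. The integral is a constant multiple of
$\delta^{3/(2p+2)}\int_0^{\pi/2}J\sin^2\vartheta\,d\vartheta$. Since $2\delta\,\partial_\delta J=J^3-J$,
its derivative in $\delta$ has the sign of
\[
\Theta(\delta)=\int_0^{\pi/2}(J^3-cJ)\sin^2\vartheta\,d\vartheta,\qquad c=\frac{p-2}{p+1}.
\]
We must show that $\Theta\ge0$ on $(0,1]$. There $(p+1)^{-1}\le J^2\le1$, so that
\[
2\delta\,\Theta'(\delta)=\int_0^{\pi/2}(3J^2-c)(J^3-J)\sin^2\vartheta\,d\vartheta\le0 .
\]
For $\delta=1$ and $s=\sin\vartheta$, we have $J^2=(1-s^2)/(1-s^{2p+2})$. Integrating the derivative of
$(s^3-s^5)(1-s^{2p+2})^{-1/2}$ over $(0,1)$ gives
\[
\Theta(1)=\frac{4-p}{p+1}\int_0^1\frac{s^4\,ds}{\sqrt{1-s^{2p+2}}}\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-half}
Let $\lambda\ne0$ be real. There are $N_o,N_e\in\mathcal K$ such that $y'(h)=N_oy(h)$ for all solutions with
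$y(0)=0$, and $y'(h)=N_ey(h)$ for all solutions with $y'(0)=0$.
\end{lemma}

\begin{proof}
In both cases, real solutions satisfy
\begin{equation}\label{green}
U(h)U'(h)+W(h)W'(h)=Q_+(U)+Q_-(W).
\end{equation}
Choose two solutions whose free Cauchy data at $0$ form the identity matrix. For linear expressions $f,g$ in a
solution, write $f\wedge g=f_1g_2-f_2g_1$. Put
\[
P=U\wedge W,\qquad C=U\wedge U',\qquad D=U\wedge W'-U'\wedge W .
\]
The equations give $C'=\lambda P=(W\wedge W')'$ and $D'=2pqP$. Hence $W\wedge W'=C$.
If $P(h)\ne0$, the required matrix exists, its off-diagonal entries are $\pm C(h)/P(h)$, and
$\alpha_--\alpha_+=D(h)/P(h)$. We have to prove that $P(h)$, $D(h)$ and $\alpha_+$ are positive.

\medskip\noindent{\bf Odd solutions.}
On functions that vanish at $0$, the form $Q_+$ is nonnegative and $Q_-$ is positive definite.
If $P(r)=0$ for some $r\in(0,h]$, a nonzero solution vanishes at $r$. Extended by zero, it satisfies
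$Q_+(U)+Q_-(W)=0$. Then $W=0$, and hence $U=0$, a contradiction. Since $P\sim r^2$ near $0$, we get $P>0$ on
$(0,h]$, and therefore $D(h)>0$. Applying \eqref{green} to the solution with $y(h)=(1,0)$ gives $\alpha_+>0$.

\medskip\noindent{\bf Even solutions.}
Let $\varphi_\pm$ and $\chi_\pm$ solve $L_\pm f=0$ with Cauchy data $(0,-1)$ and $(1,0)$ at $h$, respectively.
Then $\varphi_-$ is a positive multiple of $u$. The function $\chi_+=u'/u'(h)$ has no zero in $(0,h]$, so
$\varphi_+>0$ on $[0,h)$ by Sturm's separation theorem. From
\[
(\varphi_+'\varphi_--\varphi_+\varphi_-')(r)=2p\int_r^hq\varphi_+\varphi_->0\qquad(0\le r<h)
\]
we obtain $\varphi_+'(0)>0$ and $\varphi_+\le\varphi_-$.

We claim that, for each $r\in(0,h]$,
\begin{equation}\label{trunc}
U(h)=0,\quad \int_0^rUu=0\qquad\Longrightarrow\qquad Q_+(U)\ge0 .
\end{equation}
Let $L_+z=0$, $z(0)=1$, $z'(0)=0$. The Green function of $L_+$ with $U'(0)=U(h)=0$ is
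$-z(x)\varphi_+(x')/\varphi_+'(0)$ for $x\le x'$. By \eqref{VK}, the claim is equivalent to
\[
H(r):=\int_0^r\varphi_+(x)u(x)\Big(\int_0^xzu\Big)dx\ge0 .
\]
By Sturm's theorem, $z$ has at most one zero in $(0,h)$. So $H$ either increases, or first increases and then
decreases. We have $H(0)=0$, and $H(h)\ge0$ by Lemma \ref{lem-H}. This proves \eqref{trunc}.

For solutions of $L_\pm f_\pm=0$, define
\[
[f_+,f_-]=(U'f_+-Uf_+')\wedge(W'f_--Wf_-').
\]
Then $[f_+,f_-]'=2\lambda Cf_+f_-$ and $[f_+,f_-](0)=f_+'(0)f_-'(0)$.
The function $Z=[\varphi_+,\varphi_-]$ satisfies $Z(0)=0$ and $Z(h)=P(h)$. It is positive for small $r>0$, since
$C\sim\lambda r$.

Suppose that $Z(r)=0$ for some $r\in(0,h]$. Then some nonzero even solution on $[0,r]$ has a $C^1$ extension to
$[0,h]$ by multiples of $\varphi_+$ and $\varphi_-$, with $U(h)=W(h)=0$. The extension satisfies
\[
L_+U=-\lambda{\bf 1}_{(0,r)}W,\qquad L_-W=\lambda{\bf 1}_{(0,r)}U .
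\]
Hence $Q_+(U)+Q_-(W)=0$. Pairing the second equation with $u$ gives $\int_0^rUu=0$, so $Q_+(U)\ge0$ by
\eqref{trunc}. On functions with $W(h)=0$, the form $Q_-$ is nonnegative and vanishes only on multiples of $u$.
So $L_-W=0$, and then $U=W=0$ on $(0,r)$, a contradiction. Thus $Z>0$ on $(0,h]$, and $P(h)>0$.

Next, the function $\widetilde D=[\varphi_+,\chi_-]-[\chi_+,\varphi_-]$ satisfies
\[
\widetilde D(0)=\frac{\varphi_+'(0)}{\varphi_-(0)},\qquad \widetilde D(h)=D(h),\qquad
\widetilde D'=\Big(\frac{\chi_-}{\varphi_-}-\frac{\chi_+}{\varphi_+}\Big)Z' .
\]
The factor in parentheses tends to $0$ as $r\to h$, and its derivative is $\varphi_-^{-2}-\varphi_+^{-2}$.
Integration by parts yields
\[
D(h)=\frac{\varphi_+'(0)}{\varphi_-(0)}+\int_0^h\big(\varphi_+^{-2}-\varphi_-^{-2}\big)Z\,dr>0 .
\]
Finally, take the solution with $y(h)=(1,0)$. It has $\langle U,u\rangle=0$, and $W$ is not a multiple of $u$.
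So $\alpha_+>0$ by \eqref{green} and Lemma \ref{lem-H}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-dtn}]
Extend $y$ evenly to the ring, and let $y_j$, $j\in\mathbb Z/2n\mathbb Z$, be its values at the zeros $jL/n$ of $u$.
On each lobe, split $y$ into its even and odd parts about the center. By Lemma \ref{lem-half}, the outward
derivatives from the two lobes adjacent to the $j$-th zero add up to
\[
\tfrac12N_e(2y_j+y_{j-1}+y_{j+1})+\tfrac12N_o(2y_j-y_{j-1}-y_{j+1}).
\]
This sum equals $2y'(L)$ for $j=n$, and zero otherwise. The discrete Fourier transform gives
\[
y(L)=\frac1n\sum_{l=0}^{2n-1}\Big[\Big(1+\cos\frac{\pi l}n\Big)N_e+\Big(1-\cos\frac{\pi l}n\Big)N_o\Big]^{-1}y'(L).
\]
Each bracket belongs to $\mathcal K$. Inversion maps $\mathcal K$ onto the convex cone defined in the same way
with $0<\alpha_-<\alpha_+$. The matrix on the right is therefore the inverse of an element of $\mathcal K$.
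\end{proof}

\section{Embedded eigenvalues}

We return to arbitrary $p>0$. For $\omega=-\epsilon^2$, the eigenvalues inside the continuous spectrum correspond to
$\mu>\epsilon^2$, up to complex conjugation of $\lambda$.

\begin{proposition}\label{prop-emb}
For sufficiently small $\epsilon>0$, the even problem has at most $n-1$ eigenvalues with $\mu>\epsilon^2$, counted
with algebraic multiplicity. It has none if $p\notin\mathcal P_n$, where $\mathcal P_n\subset(4,\infty)$ has at most
$(n-1)/2$ elements.
\end{proposition}

Take $\kappa\in\mathbb C$ as the spectral parameter, so that $\mu=\kappa^2+\omega$ and $k^2=\kappa^2+2\omega$.
Solve \eqref{ab} on $[0,L]$ with
\begin{equation}\label{cauchy}
a(L)=a'(L)=0,\qquad b(L)=1,\qquad b'(L)=-\kappa/2,
\end{equation}
and define
\[
F(\kappa,\delta)=(F_1,F_2):=\big(\delta^{-1}a'(0),\,b'(0)\big).
\]
Write \eqref{ab} as a first-order system in $\vartheta\in[0,n\pi]$, with $q=(p+1)\delta|\sin\vartheta|^{2p}$.
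Its coefficients are continuous in $\vartheta$ and holomorphic in $(\kappa,\delta)$, and $a\equiv0$ when $\delta=0$.
Hence $F$ is holomorphic for $\kappa\in\mathbb C$ and $\delta$ in a complex neighborhood of $[0,2]$.

An eigenfunction with $\mu>\epsilon^2$ has $a=0$ on the tail, because $k^2>0$. Its component $b$ is there a nonzero
multiple of $e^{-\kappa x}$ with $\kappa>0$. The eigenvalue is thus geometrically simple, and
$F(\kappa,\delta)=0$ by \eqref{evenbc}.

For $q=0$ the solution of \eqref{ab}, \eqref{cauchy} is $(0,b_0)$, where
\begin{equation}\label{b0}
b_0(x)=\cosh\kappa(L-x)+\tfrac12\sinh\kappa(L-x),\qquad
b_0'(0)=-\tfrac\kappa4\big(3e^{\kappa L}-e^{-\kappa L}\big).
\end{equation}

\begin{lemma}\label{lem-large}
There is an integer $N$ such that, for all $\delta\in[0,2]$, $F$ has no zero with $|\kappa|L=(N+\frac12)\pi$, and no
zero with $|\kappa|L\ge(N+\frac12)\pi$ and $\Re\mu\ge0$.
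\end{lemma}

\begin{proof}
The quantities $\omega$, $q$, $L$ and $1/L$ are uniformly bounded. Let $|\kappa|$ be large.

If $\Re\mu\ge0$, then $|\Im\kappa|\le|\Re\kappa|+1$ and $|\Im k|\le|\Re\kappa|+2$. The kernels $\sin(ks)/k$ and
$\sinh(\kappa s)/\kappa$ of the Volterra equations for \eqref{ab}, \eqref{cauchy} are
$\mathcal O(e^{|\Re\kappa|s}/|\kappa|)$. Gronwall's inequality gives
$b'(0)=b_0'(0)+\mathcal O(e^{|\Re\kappa|L})$. This is nonzero by \eqref{b0}, since $|\Re\kappa|$ is large.

Now let $\Re\mu\le0$, $|\kappa|L=(N+\frac12)\pi$ and $F=0$. Then $a'(0)=a'(L)=0$, and the distance from $k^2$ to
$[0,\infty)$ is at least $|k|^2-1$. The first equation in \eqref{ab} gives $\|a\|_2\le\|b\|_2$.
The Green function of the second, with $b'(0)=0$ and $2b'(L)+\kappa b(L)=0$, is
$-\cosh(\kappa x)\,b_0(x')/b_0'(0)$ for $x\le x'$. On our circles $\kappa L$ stays a fixed distance away from the
zeros of $3e^z-e^{-z}$, so this function is $\mathcal O(1/|\kappa|)$. Hence $\|b\|_2\le C\|b\|_2/|\kappa|$,
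which contradicts $b(L)=1$.
\end{proof}

\begin{lemma}\label{lem-arith}
The function $F_2(\cdot,0)$ has only simple zeros. The function $F(\cdot,0)$ has at most $n-1$ zeros, all with
$\Re\mu<0$. The set $\mathcal P_n$ of those $p>4$ for which it has a zero contains at most $(n-1)/2$ elements.
\end{lemma}

\begin{proof}
At $\delta=0$ we have $L=n\pi$, $\omega=1$ and $b=b_0$. By \eqref{b0}, the zeros of $F_2$ are simple. They are
$\kappa=i\tau$, where
\[
\tau=0\qquad\text{or}\qquad \tau=\frac{m+i\beta}{n},\quad m\in\mathbb Z,\quad
\beta:=\frac{\log3}{2\pi}=0.1748\ldots
\]
At these points $b_0$ is a nonzero multiple of $\cos\tau x$, and $k^2=2-\tau^2$. Pairing the first equation in
\eqref{ab} with $\cos kx$ shows that $F_1$ is a nonzero multiple of
\[
2\int_0^{n\pi}|\sin x|^{2p}\cos\tau x\cos kx\,dx=I(\xi_+)+I(\xi_-),\qquad \xi_\pm=k\pm\tau .
\]
Summing over the lobes, we find
\[
I(\xi)=\int_0^{n\pi}|\sin x|^{2p}\cos\xi x\,dx=\frac{g(\xi)\sin n\pi\xi}{2\sin(\pi\xi/2)},
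\]
where $g$ is given by Cauchy's beta integral:
\[
g(\xi)=\int_{-\pi/2}^{\pi/2}\cos^{2p}x\cos\xi x\,dx
=\frac{\pi4^{-p}\,\Gamma(2p+1)}{\Gamma(p+1+\frac\xi2)\Gamma(p+1-\frac\xi2)}
=g(0)\prod_{j\ge1}\Big(1-\frac{\xi^2}{4(j+p)^2}\Big).
\]
In particular $I(\sqrt2)\ne0$, which excludes $\tau=0$.

The values $m$ and $-m$ give conjugate values of $\kappa$, so we assume that $m\ge0$ and $F_1=0$.
Our aim is to prove that $n<m<3n/2$. Write $nk=X-iY$, where $X>0$, $Y\ge0$ and
\begin{equation}\label{XY}
XY=m\beta,\qquad X^2-Y^2=2n^2-m^2+\beta^2 .
\end{equation}
Neither of $\xi_\pm$ is real, since $Y=\beta$ would give $m^2=n^2+\beta^2$. Put $w=e^{2\pi ink}$.
Using $e^{2\pi in\tau}=1/3$, the equation $F_1=0$ becomes
\begin{equation}\label{R}
R:=\frac{g(\xi_+)\sin(\pi\xi_-/2)}{g(\xi_-)\sin(\pi\xi_+/2)}=\frac{3w-1}{3-w},
\qquad\text{that is,}\qquad w=\frac{3R+1}{R+3}.
\end{equation}
With $s=k\tau$ we have $\xi_\pm^2=2\pm2s$. The products for $g$ and for the sine give
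\begin{equation}\label{prod}
\frac{g(\xi_+)}{g(\xi_-)}=\prod_{j\ge1}\frac1{G(j+p)},\qquad
R=R_0\prod_{j\ge1}\frac{G(j+1)}{G(j+p)},
\end{equation}
where
\[
R_0=\frac{\xi_+}{\xi_-},\qquad G(y)=\frac{c_y+s}{c_y-s},\qquad c_y=2y^2-1,\qquad G(1)=R_0^2 .
\]
Since $n^2\Re s=Xm+Y\beta\ge0$, we have $|G(y)|\ge1$ for $y\ge1$. Moreover, $|G(y)|$ is a nonincreasing function of
$c_y+|s|^2/c_y$, and a strictly decreasing one if $m\ge1$.

\medskip\noindent{\bf Step 1: the range $m\ge3n/2$.}
By \eqref{XY}, $Y\ge1.4$ if $n=1$, and $Y\ge0.49n$ if $n\ge2$. So $|w|=e^{2\pi Y}>400$, and \eqref{R} gives
$|R|>2.9$. On the other hand, $|g(\xi_+)|\le|g(\xi_-)|$, whence
\[
|R|\le\frac{\cosh(\pi(Y+\beta)/2n)}{\sinh(\pi(Y-\beta)/2n)} .
\]
The right side decreases in $Y/n$ and increases in $\beta/n$. It is less than $1.8$ for $n=1$ and less than $2.2$
for $n\ge2$. This is a contradiction.

\medskip\noindent{\bf Step 2: estimates for $0\le m\le n$.}
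Now $X>n$. Put
\[
t=\frac mX\in[0,1),\qquad \eta=\frac\beta X<0.175,\qquad z=\frac{1+t}{1-t}.
\]
Then $Y=\beta t$, $|w|=3^t$, $n\tau=X(t+i\eta)$ and $nk=X(1-it\eta)$. The identity $k^2+\tau^2=2$ reads
$2n^2=X^2(1+t^2)(1-\eta^2)$. Consequently
\[
|s|\le\frac{1+\eta^2}{1-\eta^2}<1.07,\qquad 0<\Im s<2.1\eta,\qquad R_0=\frac{z+i\eta}{1-i\eta z}.
\]
Thus $|R_0|\le1/\eta$, and $\theta_0:=\arg R_0$ satisfies
\[
\theta_0=\arctan\frac\eta z+\arctan\eta z\in\Big(0,\frac\pi2\Big),\qquad
\cot\theta_0=\frac{(1-\eta^2)(1-t^2)}{2\eta(1+t^2)} .
\]
The angle $\arg G(y)\in(0,\pi)$ has cotangent $(c_y^2-|s|^2)/(2c_y\Im s)$, so it decreases in $y$. Also
\[
\sum_{j\ge2}\frac{c_j}{c_j^2-|s|^2}\le\frac{49}{49-1.07^2}\Big(\frac17+\sum_{j\ge3}\frac1{2(j^2-1)}\Big)<0.36 .
\]
Therefore $\sum_{j\ge2}\arg G(j)\le0.72\Im s<2\eta$ and $\prod_{j\ge2}|G(j)|\le e^{0.72|s|}<2.2$.
Let $\theta=\arg R$. From \eqref{prod} we obtain
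\begin{align}
|\theta|\le\theta_0,\qquad &|R|\le|R_0| &&\text{if }p\le1,\label{psmall}\\
\theta_0\le\theta\le\theta_0+2\eta,\qquad &|R|\le2.2/\eta &&\text{if }p>1.\label{plarge}
\end{align}
In \eqref{psmall}, the lower bound on $\theta$ follows from $\arg G(j+p)\le\arg G(j)$ by telescoping.
The bound on $|R|$ uses $c_{j+p}c_{j+1}\ge7>|s|^2$.

\medskip\noindent{\bf Step 3: if $0\le m\le n$, then $2n^2-m^2$ is a square.}
Write $X=\ell+\nu$ with $\ell\in\mathbb N$ and $-\frac12<\nu\le\frac12$. By \eqref{XY} and \eqref{R},
\begin{equation}\label{nu}
\nu=\frac{2n^2-m^2-\ell^2+\beta^2(1+t^2)}{X+\ell},\qquad
R=\frac{\sinh\pi(\beta(1+t)+i\nu)}{\sinh\pi(\beta(1-t)-i\nu)} .
\end{equation}
If the integer $2n^2-m^2-\ell^2$ is not zero, then $|\nu|\ge(1-2\beta^2)/(2.5X)>12\beta\eta$. In that case
\begin{align*}
|\theta|&=\sum_\pm\arctan\big(\tan(\pi|\nu|)\coth(\pi\beta(1\pm t))\big)
\ge\sum_\pm\arctan\frac{|\nu|}{\beta(1\pm t)}\\
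&\ge\arctan6\eta+\arctan6\eta z>3\eta+\arctan\eta z\ge\theta_0+2\eta ,
\end{align*}
contrary to \eqref{psmall} and \eqref{plarge}. Hence $m^2+\ell^2=2n^2$. In particular, $m\ne0$.

\medskip\noindent{\bf Step 4: the remaining cases with $1\le m\le n$.}
First let $p\le1$. By \eqref{R},
\[
|w|^2-1=\frac{8(|R|^2-1)}{|R|^2+6|R|\cos\theta+9}.
\]
Since $|w|>1$, we have $|R|>1$. For $|R|>1$ and $|\theta|\le\pi/2$, the right side increases in $|R|$ and in
$|\theta|$. So \eqref{psmall} gives
\[
3^t\le\Big|\frac{3R_0+1}{R_0+3}\Big|
=\Big(\frac{(2+t)^2+\eta^2(1-2t)^2}{(2-t)^2+\eta^2(1+2t)^2}\Big)^{1/2}<\frac{2+t}{2-t}.
\]
This is false, because $\log\frac{2+t}{2-t}$ is convex on $[0,1]$ and equals $t\log3$ at both ends.

Next let $p>1$ and $m<n$, so that $1-t^2\ge1-t\ge1/X$. By Step 3 and \eqref{nu}, $0<\nu\le\beta^2$, and
$\varphi:=2\pi\nu$ satisfies
\[
0<\varphi\le0.56\,\eta(1+t^2)\le0.2/X .
\]
Convexity in $t^2$ gives $\cosh(t\log3)\le1+\frac23t^2$. With $w=3^te^{i\varphi}$, \eqref{R} yields
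\[
\cot\theta=\frac{5\cos\varphi-3\cosh(t\log3)}{4\sin\varphi}
\ge\frac{2(1-t^2)-2.5\varphi^2}{4\varphi}\ge\frac{1.9(1-t^2)}{2.24\,\eta(1+t^2)}>\cot\theta_0 .
\]
This contradicts \eqref{plarge}.

Finally let $p>1$ and $m=n=\ell$. Then $t^2=(1-\eta^2)/(1+\eta^2)>0.94$, $0<\nu\le\beta\eta$ and
$\beta(1-t)=\eta\nu$. By \eqref{nu},
\[
|R|\ge\frac{\sinh(\pi\beta(1+t))}{\sinh(\pi\beta\eta\sqrt{1+\eta^2})}>\frac{1.3}{0.56\,\eta}>\frac{2.3}\eta ,
\]
which again contradicts \eqref{plarge}.

\medskip
We have shown that every zero of $F(\cdot,0)$ has $n<|m|<3n/2$. There are $2\lfloor(n-1)/2\rfloor$ such integers, and
for each of them $\Re\mu=1-(m^2-\beta^2)/n^2<0$. For such $m>0$ we have $|s|\le1+|\tau|^2<4$. By \eqref{prod},
$|R|$ is then strictly increasing in $p>4$, whereas $w$ does not depend on $p$. So each pair $\pm m$ contributes at
most one element to $\mathcal P_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-emb}]
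Use the variable $\zeta=\kappa L(\delta)$ in the disc $\mathbb D=\{|\zeta|<(N+\frac12)\pi\}$.
By Lemma \ref{lem-large}, all embedded eigenvalues lie in this disc. Also, $F$ has no zero on
$\partial\mathbb D\times\Omega$ for some connected complex neighborhood $\Omega$ of $[0,2]$.

The zero set of $F$ in $\mathbb D\times\Omega$ is therefore an analytic set with proper projection to $\Omega$.
By the standard description of such sets \cite{C}, it is a union $Z_0\cup Z_1$. The projection of $Z_0$ has no
accumulation point in $\Omega$. The set $Z_1$ consists of the roots of a monic polynomial in $\zeta$ of degree
$d\ge0$, whose coefficients are holomorphic in $\Omega$ and whose roots are distinct for generic $\delta$.
For small $\epsilon>0$, only $Z_1$ has points over $\delta=1+\epsilon^2$.

Over $\delta=0$ we have $\partial_\kappa F_2\ne0$ at all zeros. By the implicit function theorem, at most one sheet
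of $Z_1$ passes through each of them. Lemma \ref{lem-arith} gives $d\le n-1$, and $d=0$ if $p>4$ and
$p\notin\mathcal P_n$.

The product of the values of $\partial_\kappa F_2$ at the $d$ roots is holomorphic in $\delta$ and nonzero at $0$.
It is thus nonzero at $\delta=1+\epsilon^2$ for small $\epsilon>0$. This makes each embedded eigenvalue algebraically
simple. Indeed, extend the solution of \eqref{ab}, \eqref{cauchy} to the tail by $(0,e^{-\kappa(x-L)})$.
A generalized eigenvector would differ from $\partial_\mu(a,b)$ by a solution of \eqref{ab} that is square
integrable on the tail and satisfies the conditions at $L$. Such a solution is a multiple of $(a,b)$.
The condition at $x=0$ would then give $\partial_\kappa F_2=0$.

It remains to treat $p\le4$. Suppose that $F=0$ at a point with $0<\delta\le1$ and $\Re\mu=0$. Then $\lambda$ is
real and $y'(L)=\Lambda y(L)$. Here $\Lambda\in\mathcal K$ by Proposition \ref{prop-dtn} if $\lambda\ne0$, and
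$\Lambda=\diag(0,B)$ by \eqref{Y0} if $\lambda=0$. From \eqref{cauchy}, $U(L)=1/2$ and $W(L)=i/2$. Hence
\[
a'(L)=U'(L)+iW'(L)=\tfrac12(\alpha_+-\alpha_-)\ne0,
\]
a contradiction. The $d$ roots depend continuously on $\delta$, and they have $\Re\mu<0$ at $\delta=0$.
So they have $\Re\mu<0$ for all $\delta\in[0,1]$, and also for $\delta$ slightly larger than $1$.
None of them gives an eigenvalue with $\mu>\epsilon^2$.
\end{proof}

\section{Count of unstable eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm-deg}]
Apply \eqref{index} to the even problem. By Lemma \ref{lem-even},
\begin{equation}\label{count}
k_r+2k_c=2n-2k_i .
\end{equation}
Lemma \ref{lem-small} and Proposition \ref{prop-emb} show that $k_i\le n-1$ for small $\epsilon$, and that there is
no purely imaginary eigenvalue if $p\notin\mathcal P_n$. Together with Lemma \ref{lem-orbital}, this proves (i)
and (iii).

For (ii), it remains to show that $k_r=0$. The linearized operator is a bounded perturbation of a skew-adjoint one,
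so its real eigenvalues are bounded uniformly in $\epsilon$. By Lemma \ref{lem-small}, they also stay away from zero.
If they existed for a sequence $\epsilon\to0$, we would have $\mathcal D(\lambda,0)=0$ for some $\lambda>0$.
At $\epsilon=0$,
\begin{equation}\label{K0}
K=\sigma\begin{pmatrix}1&1\\-1&1\end{pmatrix},\qquad \sigma=\sqrt{\lambda/2}.
\end{equation}
Proposition \ref{prop-dtn} gives $\mathcal Y'(L)=\Lambda\mathcal Y(L)$, so $\mathcal Y(L)$ is invertible.
Since $2\Lambda+K\in\mathcal K$, we get $\mathcal D=\det(2\Lambda+K)\det\mathcal Y(L)\ne0$. This proves (ii).

For (iv), let $n=1$ and $\delta=1$, and use the coordinate $r\in[-h,h]$ centered on the lobe. Then $u(0)=1$ and
$(u')^2=1-u^{2p+2}$. As $p\to\infty$, we have $h\to1$ and, for $r\ne0$,
\[
u\to1-|r|,\qquad u'\to-\sgn r,\qquad p\int_0^ru^{2p}\to\sgn r .
\]
The last limit follows on taking $u^{2p+2}$ as the variable of integration.
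The equations $L_+f=0$ and $L_-f=0$ have the fundamental systems
\[
\Big\{u',\ \frac{u+pru'}{p+1}\Big\}\to\{-\sgn r,\,-|r|\},\qquad
\Big\{u,\ u'+pu\int_0^ru^{2p}\Big\}\to\{1-|r|,\,-r\}.
\]
These functions are uniformly bounded, their Wronskians have modulus one, and their Cauchy data at $\pm h$ converge.

Fix $\lambda>0$ and use these systems to write \eqref{spec} as Volterra equations. By dominated convergence and
Gronwall's inequality, $\mathcal Y(L)$ and $\mathcal Y'(L)$ converge to the corresponding matrices of the problem
$y''=K^2y$ on $(-1,0)\cup(0,1)$. Here $K$ is given by \eqref{K0}, and the transmission conditions are
\[
y(+0)=Sy(-0),\qquad y'(+0)=Sy'(-0)-\diag(0,2)\,y(-0),\qquad S=\diag(-1,1).
\]
Since $KS+SK=2\sigma S$, the limit of $2\mathcal Y'(L)+K\mathcal Y(L)$ equals
\[
\tfrac34\,e^{K}\big[\diag(-2\sigma,\,2\sigma-2)+\mathcal O(\sigma e^{-2\sigma})\big]e^{K}
\qquad\text{as }\sigma\to\infty .
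\]
Its determinant is negative for a large fixed $\lambda$. So $\mathcal D(\lambda,\epsilon)<0$ for this $\lambda$, all
large $p$, and $\epsilon$ small in terms of $p$. As $\mathcal D(0,\epsilon)>0$, the even problem has a positive
eigenvalue. Now \eqref{count} with $n=1$ forces $k_c=0$.

In the odd problem with $n=1$ we have $L_-\ge0$. An eigenvector with $\lambda\ne0$ has $Q_-(W)>0$ and satisfies
$\lambda^2Q_-(W)=-|\lambda|^2Q_+(U)$. Hence $\lambda^2$ is real, and the odd problem has no quartet either.
\end{proof}

\begin{remark}
Part (ii) proves \cite[Conjecture 6.1]{NPS} for $p\le4$, part (i) proves its assertion of instability for all $p$,
and part (iv) disproves its assertion about quartets for large $p$. We do not claim that $4$ is the largest power
for which $n$ quartets exist. The sets $\mathcal P_1$ and $\mathcal P_2$ are empty, and we do not know whether any
$\mathcal P_n$ is nonempty.
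\end{remark}

\end{document}
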